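\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Contact equations and smoothed distances]
{{\bf Contact equations, smoothed distances and Lipschitz mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\textsc{Abstract.}}
We give a short proof of Magnani's theorem, which describes the locally Lipschitz mappings from a stratified group to a graded group by their contact equations. Composing a solution with a smoothed distance function of the target reduces the problem to real-valued functions. The argument gives the optimal Lipschitz constant and applies to any connected Riemannian source. Pansu's differentiability theorem is not assumed: it follows from the same chain rule.
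\end{quote}

\tableofcontents

\section{Introduction}

A real function on a stratified group is locally Lipschitz exactly when its horizontal distributional derivatives are locally bounded, \cite{FSSC}, \cite{GN}. For a mapping with values in a graded group these bounds are not enough, because horizontal directions must also be sent to horizontal directions. V.~Magnani proved in \cite{Mag10} that this is the only further condition. The aim of this note is to give a simpler proof of his result.

Let $\G$ be a stratified group with Haar measure $\mu$, let $(X_1,\ldots,X_m)$ be a basis of its first layer $V_1$, and let $d$ be the Carnot-Carath\'eodory distance for which this basis is orthonormal. Let $\M$ be a graded group, not necessarily stratified, with homogeneous distance $\rho$, Lie algebra $\cM=W_1\oplus\cdots\oplus W_\upsilon$ and projections $\pi_j:\cM\lra W_j$. For a mapping $f$ with values in $\M$ we always write $F=\exp^{-1}\circ f$ and $F_j=\pi_j\circ F$. The remaining notation is recalled in Section~\ref{prel}. The following is Theorem~1.1 of \cite{Mag10}, together with a sharp estimate.

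\begin{The}\label{main}
Let $\Omega\subset\G$ be open and let $f:\Omega\lra\M$ satisfy $F\in L^1_{loc}(\Omega,\cM)$. Up to a modification of $f$ on a null set, these conditions are equivalent:
\begin{itemize}
\item[(i)] $f$ is locally Lipschitz;
\item[(ii)] $\nabla_HF\in L^\infty_{loc}(\Omega,\cM)^m$ and the contact equations
\begin{equation}\label{contact}
\nabla_HF_j=\sum_{n=2}^\upsilon\frac{(-1)^n}{n!}\;\pi_j\big([F,\nabla_HF]_{n-1}\big),\qquad j=2,\ldots,\upsilon,
\end{equation}
hold a.e.\ in $\Omega$;
\item[(iii)] $\nabla_HF\in L^\infty_{loc}(\Omega,\cM)^m$ and $f$ is a.e.\ P-differentiable.
\end{itemize}
Moreover, if {\rm(i)} holds and $y\in B(x,R)\subset\Omega$, then
\begin{equation}\label{sharp}
\rho\big(f(x),f(y)\big)\leq\|\Lambda_f\|_{L^\infty(B(x,R))}\;d(x,y),
\end{equation}
where $\Lambda_f=\max\{\rho(\exp\nabla_XF_1)\mid X\in V_1,\ |X|=1\}$.
\end{The}

The modification on a null set is implicit in \cite{Mag10} and cannot be avoided, as one sees by changing a constant mapping at one point. It is needed only to reach (i). The implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii) hold for $f$ as given.

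The second main result of \cite{Mag10} concerns compact Riemannian sources. We obtain it without compactness or completeness.

\begin{The}\label{riem}
Let $N$ be a connected Riemannian manifold, possibly with boundary, and let $F:N\lra\cM$ be Lipschitz. Suppose that a.e.\ in $N$
\begin{equation}\label{riemcontact}
dF_j=\sum_{n=2}^\upsilon\frac{(-1)^n}{n!}\;\pi_j\big([F,dF]_{n-1}\big),\qquad j=2,\ldots,\upsilon.
\end{equation}
Then $f=\exp\circ F$ is Lipschitz and $\Lip(f)\leq C_\rho\,\Lip(F_1)$, where $C_\rho$ is the least constant such that $\rho(\exp Y)\leq C_\rho\|Y\|$ for all $Y\in W_1$.
\end{The}

The earlier proofs that we know pass from the equations to the Lipschitz property by working along lines. In \cite{Mag10}, a semidirect splitting of $\G$ and Fubini's theorem restrict the equations to almost every horizontal line. The characterization of Lipschitz curves in graded groups from \cite{Mag13} is applied on these lines, and geodesics are then approximated by piecewise horizontal lines. Condition (iii) is handled by quoting Pansu's theorem \cite{Pan}, its graded version and a further differentiability theorem from \cite{Mag13}. For a Euclidean cube and a stratified target, the argument along lines becomes much shorter, see Proposition~8.2 of Z.~Balogh, P.~Haj{\l}asz and K.~Wildrick \cite{BHW} for Heisenberg groups and Section~2.3 of D.~Jung \cite{Jung} in general. Related descriptions of Sobolev mappings by their coordinates are due to S.~K.~Vodop'yanov \cite{Vod} and to L.~Capogna and F.-H.~Lin \cite{CapLin}.

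As observed in \cite{Mag10}, mollifying $F$ destroys the nonlinear system \eqref{contact}. We mollify the distance of the target instead. By the chain rule, a solution satisfies
\begin{equation}\label{key}
\nabla_X(\ph\circ f)(x)=(Y\ph)\big(f(x)\big),\qquad Y=\nabla_XF_1(x)\in W_1,
\end{equation}
at a.e.\ $x$, for every $X\in V_1$ and $\ph\in C^\infty(\M)$. If $\ph$ is a smooth 1-Lipschitz approximation of $\rho(p,\cdot)$, the right hand side is at most $\rho(\exp Y)$ in absolute value, and the scalar case gives \eqref{sharp} at once. Identity \eqref{key} also passes to the limit under blow-up, which gives P-differentiability. Thus we need no decomposition into lines, no theory of Lipschitz curves in $\M$, no induction on the layers and no form of Pansu's theorem.

The ingredients have well known origins. Testing a metric-valued mapping by composition with Lipschitz functions goes back to L.~Ambrosio \cite{Amb} and Yu.~G.~Reshetnyak \cite{Res}, and it is used for stratified groups in \cite{Vod}. Smoothing by group convolution is classical, \cite{FS}. Building the differential from horizontal directions is Pansu's idea. The scheme of rescaling and compactness in our last step is not new either: compare the direct proof for Sobolev mappings by B.~Kleiner, S.~M\"uller and X.~Xie in Appendix~A of \cite{KMX}. Our contribution is to use \eqref{key} and the smoothed distance in place of the analysis along lines.

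\section{Preliminaries and classical facts}\label{prel}

\subsection{Graded groups}
A connected, simply connected Lie group $\M$ is {\em graded} if its Lie algebra splits as $W_1\oplus\cdots\oplus W_\upsilon$ with $[W_i,W_j]\subset W_{i+j}$, where $W_j=\{0\}$ for $j>\upsilon$. It is {\em stratified} if the first layer generates the algebra. The mapping $\exp$ is a diffeomorphism, and the dilation $\delta_r$ is the automorphism acting as $r^j$ on $W_j$. We regard $Y\in\cM$ as a left invariant vector field, so that $Y\ph(p)=\frac{d}{dt}\ph(p\exp tY)_{|t=0}$, and we fix a norm $\|\cdot\|$ on $\cM$.

A {\em homogeneous distance} $\rho$ is a continuous, left invariant distance with $\rho(\delta_rp,\delta_rq)=r\rho(p,q)$. We write $\rho(p)=\rho(e,p)$. Since $\rho\circ\exp$ has a positive minimum on the compact set $\{\max_j\|\pi_j\xi\|^{1/j}=1\}$, homogeneity gives $c>0$ such that
\begin{equation}\label{box}
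\|\pi_j\xi\|\leq c\,\rho(\exp\xi)^j\qquad\mbox{for all $\xi\in\cM$ and all $j$.}
\end{equation}
Hence closed balls are compact and $\rho$ induces the usual topology. For the same reason any two homogeneous distances are equivalent, so our choice of $d$ on $\G$ is no restriction in Theorem~\ref{main}. For $p,q$ in a compact set, the smoothness of the group law and \eqref{box} give
\begin{equation}\label{logLip}
\|\exp^{-1}q-\exp^{-1}p\|\leq c'\,\|\exp^{-1}(p^{-1}q)\|\leq c''\rho(p,q).
\end{equation}

We denote by $B(x,R)$ the open balls of $(\G,d)$. The measure $\mu$ is bi-invariant and $\mu(\delta_rE)=r^Q\mu(E)$ for some $Q$. In particular $\mu$ is doubling, so almost every point is a Lebesgue point of a given locally integrable function, \cite{Hei}. Every element of $\G$ is a finite product of elements of $\exp V_1$, see Lemma~1.40 of \cite{FS}.

\begin{Def}{\rm
The mapping $f:\Omega\lra\M$ is {\em P-differentiable} at $x$ if there is a homomorphism $L:\G\lra\M$, commuting with dilations, such that $\rho\big(f(x)^{-1}f(xh),L(h)\big)=o\big(d(e,h)\big)$ as $h\to e$.}
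\end{Def}

\subsection{The contact equations}
We write $\nabla_X$ for the distributional derivative along $X\in V_1$, which is linear in $X$, and $\nabla_H=(\nabla_{X_1},\ldots,\nabla_{X_m})$. Set $[\xi,\zeta]_n=(\mathrm{ad}\,\xi)^n\zeta$ and
\[
T_\xi\,\zeta=\zeta-\sum_{n=2}^\upsilon\frac{(-1)^n}{n!}\,[\xi,\zeta]_{n-1}.
\]
This is the differential of $\exp$ at $\xi$, translated to the unit element, see Theorem~2.14.3 of \cite{Vara}. In other words, locally uniformly in $\xi$ and as $\zeta\to0$,
\begin{equation}\label{dexp}
\exp^{-1}\big(\exp(-\xi)\exp(\xi+\zeta)\big)=T_\xi\,\zeta+O(\|\zeta\|^2).
\end{equation}
The system \eqref{contact} says that $\pi_j(T_F\nabla_XF)=0$ for $j\geq2$. Brackets have no component in $W_1$, so the system is equivalent to
\begin{equation}\label{contact2}
T_F\nabla_XF=\nabla_XF_1\qquad\mbox{for all }X\in V_1.
\end{equation}

\subsection{Real-valued functions}
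We write $v_k\wto v$ if, on each compact subset of $\Omega$, the functions $v_k$ are defined for large $k$ and converge to $v$ weakly$^*$ in $L^\infty$. This convergence is preserved under multiplication by continuous functions. For $X\in V_1$ and a positive integer $k$, set
\[
\Delta_ku(x)=k\,\big(u(x\exp(X/k))-u(x)\big).
\]
The next lemma is classical, \cite{FSSC}, \cite{GN}, and we recall its proof. It applies componentwise to functions with values in $\cM$.

\begin{Lem}\label{scalar}
Let $u\in L^1_{loc}(\Omega)$ and $X\in V_1$.
\begin{itemize}
\item[(a)] If $u$ is locally Lipschitz, then $\nabla_Xu\in L^\infty_{loc}$ and $\Delta_ku\wto\nabla_Xu$.
\item[(b)] If $\nabla_Hu\in L^\infty_{loc}$, then $u$ has a locally Lipschitz representative, and this satisfies $|u(x)-u(y)|\leq\|\nabla_Hu\|_{L^\infty(B(x,R))}\,d(x,y)$ whenever $y\in B(x,R)\subset\Omega$.
\item[(c)] If $u$ and $\nabla_Xu$ are continuous, then $\frac{d}{dt}u(x\exp tX)=\nabla_Xu(x\exp tX)$.
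\end{itemize}
\end{Lem}
{\sc Proof.}
In (a), the functions $\Delta_ku$ are locally uniformly bounded. For $\psi\in C_c^\infty(\Omega)$, the right invariance of $\mu$ gives
\[
\int\psi\,\Delta_ku\,d\mu=\int u(x)\,k\big(\psi(x\exp(-X/k))-\psi(x)\big)\,d\mu(x)\lra-\int u\,X\psi\,d\mu,
\]
which proves the claim.

Now let $u^\ep(x)=\int\eta_\ep(z)\,u(z^{-1}x)\,d\mu(z)$, where $\eta_\ep\in C_c^\infty(B(e,\ep))$ is nonnegative with integral one. On relatively compact open subsets of $\Omega$ and for small $\ep$, this function is smooth, and $Xu^\ep=(\nabla_Xu)^\ep$ because $X$ commutes with left translations.

For smooth functions, the estimate in (b) follows by integrating along almost shortest horizontal curves from $x$ to $y$. If $K$ is a compact subset of an open set $U\subset\Omega$, then $|\nabla_Hu^\ep|\leq\|\nabla_Hu\|_{L^\infty(U)}$ on $K$ for small $\ep$. So the functions $u^\ep$ are locally equi-Lipschitz. They converge to $u$ in $L^1_{loc}$, hence locally uniformly to a representative of $u$. The estimate passes to the limit on every ball $B(x,R')$ with $R'<R$, which proves (b).

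In (c), both $u^\ep\to u$ and $Xu^\ep\to\nabla_Xu$ locally uniformly. $\Box$

\section{Two lemmata}

The first lemma provides the test functions.

\begin{Lem}[Smoothed distance]\label{smooth}
For every $p\in\M$ and $\ep>0$ there is $\ph\in C^\infty(\M)$ such that
\[
|\ph-\rho(p,\cdot)|\leq\ep\qquad\mbox{and}\qquad|Y\ph|\leq\rho(\exp Y)\quad\mbox{for all }Y\in W_1.
\]
\end{Lem}
{\sc Proof.}
Take a nonnegative $\eta\in C_c^\infty(\M)$ of Haar integral one, supported in the $\rho$-ball of center $p$ and radius $\ep$. Define
\[
\ph(q)=\int_\M\rho(z,q)\,\eta(z)\,dz=\int_\M\rho(w)\,\eta(qw)\,dw.
\]
The second expression shows that $\ph$ is smooth. The first one and the triangle inequality show that $\ph$ is 1-Lipschitz and within $\ep$ of $\rho(p,\cdot)$. Thus, for $Y\in W_1$ and $t>0$,
\[
|\ph(q\exp tY)-\ph(q)|\leq\rho(\exp tY)=t\,\rho(\exp Y).\quad\Box
\]

The second lemma is the chain rule, in a form that also identifies the limit of the group difference quotients.

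\begin{Lem}[Chain rule]\label{chain}
Let $F:\Omega\lra\cM$ be locally Lipschitz, $f=\exp\circ F$ and $X\in V_1$. Define $\theta_k(x)\in\cM$ by
\begin{equation}\label{thetak}
f\big(x\exp(X/k)\big)=f(x)\,\exp\big(\theta_k(x)/k\big),
\end{equation}
and set $\theta=T_F\nabla_XF$. Then $\theta_k\wto\theta$, and for every $\ph\in C^\infty(\M)$
\[
\nabla_X(\ph\circ f)(x)=\big(\theta(x)\ph\big)\big(f(x)\big)\qquad\mbox{for a.e.\ }x\in\Omega.
\]
In particular, if $F$ solves \eqref{contact} a.e., then \eqref{key} holds.
\end{Lem}
{\sc Proof.}
Formula \eqref{dexp} with $\xi=F(x)$ and $\zeta=\Delta_kF(x)/k$ gives $\theta_k=T_F\Delta_kF+O(1/k)$ locally uniformly. Hence $\theta_k\wto\theta$ by Lemma~\ref{scalar}(a). By \eqref{thetak} and Taylor's formula,
\[
\Delta_k(\ph\circ f)(x)=\big(\theta_k(x)\ph\big)\big(f(x)\big)+O(1/k)
\]
locally uniformly. The main term on the right is linear in $\theta_k$ with continuous coefficients, and $\ph\circ f=(\ph\circ\exp)\circ F$ is locally Lipschitz. So we may take weak$^*$ limits on both sides. The last assertion follows from \eqref{contact2}. $\Box$

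\section{Mappings on Riemannian manifolds}

We begin with this case, where Lemma~\ref{smooth} is all that is needed.

\vskip.2cm
{\sc Proof of Theorem~\ref{riem}.}
Fix $x,y\in N$ and $\ep>0$. Let $\ph$ be given by Lemma~\ref{smooth} with $p=f(x)$, and consider the locally Lipschitz function $u=\ph\circ f$. Let $z$ be a point where $F$ is differentiable and \eqref{riemcontact} holds, and let $v\in T_zN$. By \eqref{dexp}, the vector $df(v)$ is the value at $f(z)$ of the left invariant field $T_{F(z)}dF(v)=dF_1(v)\in W_1$. Hence
\[
|du(v)|\leq\rho\big(\exp dF_1(v)\big)\leq\lambda\,|v|,\qquad\lambda=C_\rho\,\Lip(F_1).
\]
A locally Lipschitz real function with $|du|\leq\lambda$ a.e.\ on a connected manifold is $\lambda$-Lipschitz. This is the Euclidean case of Lemma~\ref{scalar}(b), applied in almost isometric charts along a curve joining two given points. Therefore
\[
\rho\big(f(x),f(y)\big)-2\ep\leq u(y)-u(x)\leq\lambda\,\mathrm{dist}_N(x,y),
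\]
and we let $\ep\to0$. $\Box$

\section{Proof of the differential characterization}

We prove Theorem~\ref{main} in three steps.

\subsection{From (ii) to (i), and the estimate}
By Lemma~\ref{scalar}(b), after a modification on a null set, $F$ is locally Lipschitz. Hence \eqref{key} holds, by Lemma~\ref{chain}. Let $y\in B(x,R)\subset\Omega$ and $\ep>0$. Take $\ph$ from Lemma~\ref{smooth} with $p=f(x)$, and set $u=\ph\circ f$. Outside one null set, \eqref{key} holds for $X_1,\ldots,X_m$, hence for all $X\in V_1$, and so
\[
|\nabla_Hu|=\max_{|X|=1}|\nabla_Xu|\leq\max_{|X|=1}\rho(\exp\nabla_XF_1)=\Lambda_f.
\]
Since $u$ is continuous, Lemma~\ref{scalar}(b) gives
\[
\rho\big(f(x),f(y)\big)-2\ep\leq u(y)-u(x)\leq\|\Lambda_f\|_{L^\infty(B(x,R))}\,d(x,y).
\]
Letting $\ep\to0$ we obtain \eqref{sharp}. The function $\Lambda_f$ belongs to $L^\infty_{loc}$, because $\rho(\exp Y)\leq C_\rho\|Y\|$ on $W_1$. Thus \eqref{sharp} shows that $f$ is Lipschitz on $B(z,R)$ whenever $\overline{B(z,3R)}\subset\Omega$. $\Box$

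\subsection{From (i) or (iii) to (ii)}\label{step2}
In both cases $\nabla_HF\in L^\infty_{loc}$ and $F$ coincides a.e.\ with a locally Lipschitz mapping. Under (i) this follows from \eqref{logLip} and Lemma~\ref{scalar}(a), and under (iii) from Lemma~\ref{scalar}(b).

Fix $X\in V_1$ and define $\theta_k$ by \eqref{thetak}. Changing $f$ on a null set changes each $\theta_k$ only on a null set, so Lemma~\ref{chain} gives $\theta_k\wto T_F\nabla_XF$. In both cases, for a.e.\ $x$ we also have
\[
\rho\big(f(x),f(x\exp(X/k))\big)=O(1/k)\qquad\mbox{as }k\to\infty.
\]
Under (iii) this holds because $\rho\big(L(\exp(X/k))\big)=\rho\big(L(\exp X)\big)/k$. At such a point, \eqref{box} yields $\|\pi_j\theta_k(x)\|=O(k^{1-j})$. So for $j\geq2$ the sequence $\pi_j\theta_k$ tends to zero a.e., and it is locally bounded in $L^\infty$. By dominated convergence, its weak$^*$ limit $\pi_j(T_F\nabla_XF)$ vanishes a.e. This is \eqref{contact}. $\Box$

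\subsection{From (i) to (iii)}\label{step3}
We already know that $\nabla_HF\in L^\infty_{loc}$. We show that $f$ is P-differentiable at every Lebesgue point $x$ of $\nabla_HF_1$. Let $A:V_1\lra W_1$ be the linear mapping $AX=\nabla_XF_1(x)$, and set
\[
f_r(h)=\delta_{1/r}\big(f(x)^{-1}f(x\,\delta_rh)\big).
\]
These mappings fix the unit element, and they are equi-Lipschitz on balls that exhaust $\G$ as $r\to0$. By the Arzel\`a-Ascoli theorem, every sequence $r\to0$ has a subsequence along which $f_r$ converges locally uniformly to some $L:\G\lra\M$ with $L(e)=e$.

Being Lipschitz, $f_r$ satisfies (ii) by Subsection~\ref{step2}, hence also \eqref{key}. The mapping $\pi_1\circ\exp^{-1}$ is a homomorphism from $\M$ to $W_1$, so the first layer component of $f_r$ is $\big(F_1(x\,\delta_rh)-F_1(x)\big)/r$. Its derivative along $X\in V_1$ is $Y_r(h)=(\nabla_XF_1)(x\,\delta_rh)$. Thus, for $\ph\in C^\infty(\M)$,
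\[
\nabla_X(\ph\circ f_r)(h)=\big(Y_r(h)\ph\big)\big(f_r(h)\big)\qquad\mbox{for a.e.\ }h.
\]
Since $x$ is a Lebesgue point, $Y_r\to AX$ in $L^1_{loc}(\G)$. Passing to the limit in the sense of distributions, we get
\[
\nabla_X(\ph\circ L)=\big((AX)\ph\big)\circ L.
\]
The right hand side is continuous. By Lemma~\ref{scalar}(c), applied with the coordinate functions of $\M$ as $\ph$, every curve $t\mapsto L(h\exp tX)$ is an integral curve of the left invariant field $AX$. Therefore $L(h\exp X)=L(h)\exp(AX)$, and by iteration
\[
L(\exp Z_1\cdots\exp Z_l)=\exp(AZ_1)\cdots\exp(AZ_l)\qquad\mbox{for all }Z_1,\ldots,Z_l\in V_1.
\]
These products exhaust $\G$. So $L$ is a homomorphism, it commutes with dilations, and it is determined by $A$. In particular $L$ does not depend on the subsequence, and $f_r\to L$ locally uniformly as $r\to0$. Finally, for $h=\delta_rh'$ with $d(e,h')=1$,
\[
\frac{\rho\big(f(x)^{-1}f(xh),L(h)\big)}{d(e,h)}=\rho\big(f_r(h'),L(h')\big)\lra0\qquad\mbox{as }r\to0,
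\]
uniformly in $h'$. This completes the proof of Theorem~\ref{main}. $\Box$

\begin{Rem}{\rm
Both estimates are optimal. If $f:\G\lra\M$ is Lipschitz, the limit $L$ of Subsection~\ref{step3} satisfies $\Lip(L)\leq\Lip(f)$, so $\rho(\exp AX)\leq\Lip(f)\,|X|$. Hence $\Lambda_f\leq\Lip(f)$ a.e., and \eqref{sharp} gives
\[
\Lip(f)=\|\Lambda_f\|_{L^\infty(\G)}.
\]
In Theorem~\ref{riem}, the mappings $F(t)=tY$ on $N=[0,1]$, with $Y\in W_1$, show that $C_\rho$ cannot be lowered.}
\end{Rem}

\end{document}
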